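\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Joint law of all ancestors' weights in the biparental Moran model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Moran population of $N$ individuals in which every newborn receives equal shares of its genome from $m\geq2$ parents, and we study the long-term genetic weights of the initial individuals. For $m=2$, Coron and Le Jan showed that a fixed number of these weights become independent as $N\to\infty$, each being zero or exponentially distributed. We prove, for every $m$ and every $l\leq N$, that the Kolmogorov distance between the joint law of $l$ weights and the limiting product law is of exact order $\log^2(l+1)/N$. The product approximation therefore holds for the whole population, its optimal rate for a fixed number of ancestors is $1/N$, and the largest weight has Gumbel fluctuations. We also show that joint moments of total degree $k$ have relative error $O(k^2/N)$ up to $k$ of order $\sqrt N$, which is sharp.
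\end{abstract}

\section{Introduction}

This paper is concerned with the way in which the genome of a sexually reproducing population is shared between its remote ancestors.

When each individual has two parents, a positive fraction of a remote generation contributes to the present population, in unequal amounts that are determined by the pedigree. These amounts, called weights, are dependent: they have a fixed sum, and two ancestors with a common child share its contribution. It is natural to ask how strong this dependence is, and how many ancestors can be observed together before it becomes visible.

In the biparental Wright--Fisher model, common ancestors were studied by Chang \cite{Chang} and weights by Derrida, Manrubia and Zanette \cite{DMZ}, whose limiting law rests on an independence assumption; see also \cite{BE}. The closest work to ours is that of Coron and Le Jan \cite{CLJ} on the biparental Moran model. They proved that, for fixed $l$, the joint moments of $l$ weights converge to those of independent variables, each equal to $0$ with probability $1/2$ and otherwise exponential with parameter $1/2$. Their proof gives no rate, and they left the case of $m$ parents as a prediction. Subsequent articles on this model deal with selection \cite{CLJ2,CLJ3,CH,MTCA}. For the neutral model we know of no rate of convergence, and of no result for a growing number of ancestors or for the largest weight. The weights form the stationary state of a mass-splitting dynamics related to the potlatch process \cite{LS,BBPS}, so the question is one of propagation of chaos. For a class of mean field jump processes on bounded time intervals, Paul, Pulvirenti and Simonella \cite{PPS} obtain an error $O(l^2/N)$ in total variation. Maxima of diffusions with mean field drift are treated in \cite{KLZ}. These results do not cover our stationary setting, in which convergence in total variation is false (Remark \ref{rem:tv}).

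In this article we determine the order of the error for any number of ancestors and any number of parents. We prove (Theorem \ref{thm}) that the joint distribution function of $l$ weights is at uniform distance of order $\log^2(l+1)/N$ from the product one, for all $1\leq l\leq N$, with matching upper and lower bounds. The same theorem gives the optimal rate and range for the convergence of moments. We deduce the law of the largest weight (Corollary \ref{cor:max}) and a rate for the ordered weights (Corollary \ref{cor:emp}). The proof starts from the balance equations for moments used in \cite{CLJ}, to which we apply a maximum principle. We then study the expectations of products of centred complex exponentials of the weights. These are transforms of the correlation errors, or $v$-functions, of \cite{PPS}; Fourier modes of related quantities are used for time-uniform bounds in \cite{Xie}. A second maximum principle shows that each factor of the product gains a power of $N$, up to the abscissa of convergence and at very high frequencies. As a result only the one-point and two-point corrections matter, even when $l=N$, and we compute both. The probability that a weight exceeds a large value $x$ has a relative correction of order $x^2/N$. Among $l$ ancestors the relevant $x$ is of order $\log l$, which explains the rate.

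\section{Moran model with $m$ parents}

Fix $m\geq2$ and $N\geq m+1$, and let $I=\{1,\dots,N\}$. The model of \cite{CLJ} is the case $m=2$. A \emph{birth} is a sequence $\omega=(\kappa,\pi_1,\dots,\pi_m)$ of distinct elements of $I$: the individuals at sites $\pi_1,\dots,\pi_m$ have a child, which takes over site $\kappa$. The pedigree is a sequence $\omega_0,\omega_1,\dots$ of independent uniform births. Let $B_\omega$ be the identity matrix with row $\kappa$ replaced by the uniform distribution on $\{\pi_1,\dots,\pi_m\}$, and set
$$A_n=B_{\omega_{n-1}}\cdots B_{\omega_0},\qquad M_n(j)=\sum_{i\in I}A_n(i,j).$$
Given the pedigree, $A_n(i,j)$ is the probability that a gene carried by $i$ at time $n$ descends from ancestor $j$. Thus $M_n(j)$ is the weight of $j$ in the population at time $n$. For a row vector $x$ we write $x^\omega=xB_\omega$. This operation sets $x_\kappa$ to $0$ and adds $x_\kappa/m$ to each $x_{\pi_i}$.

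\begin{lemma}\label{lem:basic}
The limits $X_j=\lim_nM_n(j)$ exist almost surely. The vector $X=(X_1,\dots,X_N)$ is nonnegative, exchangeable and has sum $N$. If $\omega$ is uniform and independent of $X$, then $X^\omega$ has the law of $X$. If $N\geq2m$, then almost surely $A_n$ is eventually constant, with identical rows.
\end{lemma}

\begin{proof}
Let $\one=(1,\dots,1)$. By symmetry $\E(\one B_\omega)=\one$, so $M_n=\one A_n$ is a bounded martingale, as in \cite{CLJ}. It is nonnegative, exchangeable and has sum $N$. Moreover $X=X'B_{\omega_0}$, where $X'=\lim_n\one B_{\omega_{n-1}}\cdots B_{\omega_1}$ has the law of $X$ and is independent of $\omega_0$. Finally, suppose that sites $m+1,\dots,N$ are successively taken by children of $1,\dots,m$, and then sites $1,\dots,m$ by children of $m+1,\dots,2m$. This succession of births occurs almost surely. After it all rows of $A_n$ are equal, and they no longer change.
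\end{proof}

The variable $X_j$ is denoted by $M_\infty(j)$ in \cite{CLJ}. Put $\theta=1-1/m$. Let $R$ be equal to $0$ with probability $1/m$, and exponential with parameter $\theta$ otherwise. Then
$$F(x):=\PP(R\leq x)=1-\theta e^{-\theta x}\ \ (x\geq0),\qquad \E R^k=k!\,\theta^{1-k}\ \ (k\geq1),\qquad v:=\operatorname{Var}R=\frac{m+1}{m-1}.$$
In all that follows, $c$ and $C$ denote positive constants which depend only on $m$ and may change from line to line. Constants implied by $O(\cdot)$ also depend only on $m$.

\begin{theorem}\label{thm}
\begin{description}
\item[$(i)$] For all $N\geq m+1$ and all $1\leq l\leq N$,
$$c\,\frac{\log^2(l+1)}{N}\;\leq\;\sup_{x\in\R_+^l}\Big|\PP(X_1\leq x_1,\dots,X_l\leq x_l)-\prod_{i=1}^lF(x_i)\Big|\;\leq\;C\,\frac{\log^2(l+1)}{N}.$$
\item[$(ii)$] For all positive integers $k_1,\dots,k_l$ with sum $k\leq c\sqrt N$,
$$\E\big(X_1^{k_1}\cdots X_l^{k_l}\big)=\Big(1+O\Big(\frac{k^2}{N}\Big)\Big)\prod_{i=1}^lk_i!\,\theta^{1-k_i}.$$
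The order $k^2/N$ is attained: $\E(X_1\cdots X_k)=1-v\binom k2/N+O(k^4/N^2)$.
\end{description}
\end{theorem}

The case $l=N$ describes the most successful ancestor.

\begin{corollary}\label{cor:max}
For all $N\geq m+1$,
$$c\,\frac{\log^2N}{N}\leq\sup_{t\in\R}\Big|\PP\Big(\theta\max_{j\in I}X_j-\log(\theta N)\leq t\Big)-e^{-e^{-t}}\Big|\leq C\,\frac{\log^2N}{N}.$$
\end{corollary}

The cases $l=1,2$ give a rate in Corollary 2 of \cite{CLJ}.

\begin{corollary}\label{cor:emp}
Let $F_N$ be the empirical distribution function of the weights and $X_{(1)}\leq\dots\leq X_{(N)}$ their order statistics. Then $\E(F_N(x)-F(x))^2\leq C/N$ for all $x\geq0$. For each $u\in(1/m,1)$, the sequence $\sqrt N\big(X_{(\lfloor Nu\rfloor)}-\theta^{-1}\log\frac{\theta}{1-u}\big)$ is tight.
\end{corollary}

\begin{remark}\label{rem:tv}
The Kolmogorov distance cannot be replaced by total variation, even for $l=1$. By Lemma \ref{lem:basic}, if $N\geq2m$ then $X_1$ is almost surely rational, so its law is at total variation distance at least $\theta$ from that of $R$.
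\end{remark}

\begin{remark}
Remark 2 of the arXiv version of \cite{CLJ} predicts, for $m$ parents, an atom of mass $1/m$ and an exponential law with parameter $1/m$. Theorem \ref{thm} confirms the form of this prediction. The parameter is however $1-1/m$, as required by $\E X_1=1$. The two values agree for $m=2$.
\end{remark}

\section{Proofs}

Write $(n)_k=n(n-1)\cdots(n-k+1)$. Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:stat}
\E\,\mathcal Lf(X)=0,\qquad\text{where}\quad \mathcal Lf(x)=\frac1{(N-1)_m}\sum_\omega\big(f(x^\omega)-f(x)\big).
\end{equation}
We call $1/(N-1)_m$ the rate of a birth. The total rate is $N$ and each site is taken over at rate $1$. A given site is a parent, with the child at another given site, at rate $m/(N-1)$.

Let $g$ be the exponential density with parameter $\theta$. A hat denotes the transform $\hat\mu(z)=\int e^{zx}\mu(dx)$, so that $\hat g(z)=\theta/(\theta-z)$. For $\re z<\theta$, the function $h(z)=\E e^{zR}$ satisfies
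\begin{equation}\label{eq:h}
h(z)=\frac{\theta-z/m}{\theta-z}=\frac{\hat g(z)}{\hat g(z/m)}=1+z\hat g(z),\qquad \frac1{h(z)}=m+1-m\,h(z/m).
\end{equation}

\subsection{Moments}

\begin{proof}[Proof of Theorem \ref{thm} $(ii)$]
Fix $k\leq c\sqrt N$. For $\bk=(k_j)\in\mathbb Z_+^I$ with sum $k$, call $j$ occupied if $k_j\geq1$, and let $l=l(\bk)$ be the number of occupied sites. Set
$$\rho(\bk)=\frac{\E\prod_jX_j^{k_j}}{\theta^{l-k}\prod_jk_j!},\qquad q=\sum_{j\text{ occupied}}(1-m^{1-k_j}).$$
At most $2q$ sites have $k_j\geq2$. In particular $q\geq1/2$ if $l<k$.

Apply \eqref{eq:stat} to $\prod_jx_j^{k_j}$. This monomial is sent to $0$ when $\kappa$ is occupied, which happens at rate $l$. The other births whose occupied parents form a given set $S$ of size $s$ have total rate $\alpha_s=(m)_s(N-l)_{m+1-s}/(N-1)_m$. Expanding $(x_j+x_\kappa/m)^{k_j}$ for $j\in S$ gives
\begin{equation}\label{eq:balance}
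l\,\rho(\bk)=\sum_{S\neq\emptyset}\alpha_{|S|}\sum_{\bi}\frac{|\bi|!}{\prod_ji_j!}\,m^{-|\bi|}\,\theta^{l(\bk')-l}\rho(\bk')=:\sum_{\bk'}J(\bk,\bk')\rho(\bk').
\end{equation}
Here $\bi=(i_j)_{j\in S}$ is nonzero with $0\leq i_j\leq k_j$, and $|\bi|=\sum i_j$. The vector $\bk'$ is obtained by moving $i_j$ units from each $j\in S$ to one unoccupied site. Suppose that $l<k$. We add up the coefficients according to the size of $S$.

\emph{One site.} Write $\alpha_1=m\alpha$, so that $\alpha=1-m(l-1)/N+O(l^2/N^2)$. Site $j$ contributes $\alpha(1-m^{1-k_j})$ through $i_j<k_j$, and $\alpha m^{1-k_j}$ through $i_j=k_j$. The total is $\alpha l$. A part $\alpha q$ of it increases $l$ by one, and the rest leaves $l$ unchanged.

\emph{Two sites.} We have $\alpha_2=m(m-1)N^{-1}(1+O(l/N))$. If both sites carry one unit, the sum of coefficients over $\bi$ is $2/m+2/(m^2\theta)=2/(m-1)$. In general it is $O(\min_{j\in S}k_j)$, because $\sum_{b\geq0}\binom{a+b}{a}2^{-a-b}=2$ for each $a$. The total is $ml(l-1)/N+O(l^3/N^2+qk/N)$.

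\emph{Three sites or more.} Each value of $|\bi|$ contributes $O(1)$, so the sum over $\bi$ is $O(\sum_{j\in S}k_j)$. Since $\alpha_s=O(N^{1-s})$, the total is $O(kl^2/N^2)$.

As $k^2\leq N$, we obtain $\sum_{\bk'}J(\bk,\bk')=l+O(qk/N)$. The terms with $|S|\geq2$ have total $O(k^2/N)$ and change $l$ by at most $m$. Let $b=ak/N$ and $\varphi_\pm(\bk)=e^{\pm b(k-l)}$. Then
$$\sum_{\bk'}J(\bk,\bk')\frac{\varphi_\pm(\bk')}{\varphi_\pm(\bk)}-l=\alpha q(e^{\mp b}-1)+O(qk/N)+O(bk^2/N).$$
Choose the constant $a$ large and then $c$ small. The right side is then negative for $\varphi_+$ and positive for $\varphi_-$. By \eqref{eq:balance}, $\rho/\varphi_+$ cannot attain its maximum at a point with $l<k$. Now take a minimiser of $\rho/\varphi_-$ with $l$ maximal, and suppose $l<k$. If the minimum is positive, \eqref{eq:balance} gives a contradiction in the same way. If it is zero, \eqref{eq:balance} gives a zero of $\rho$ with larger $l$, again a contradiction. With $\rho_*=\E(X_1\cdots X_k)$ we have therefore proved
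$$\rho_*\varphi_-\leq\rho\leq\rho_*\varphi_+.$$

It remains to find $\rho_*$. In the expansion of $N^k=\E(\sum_jX_j)^k$, the vectors with $l=k-d$ contribute $\rho_*W_de^{O(dk/N)}$, where $W_d=k!\binom N{k-d}\binom{k-1}d\theta^{-d}$. We have $W_0=(N)_k$, $W_1/W_0=k(k-1)/(\theta(N-k+1))$ and $W_{d+1}\leq Ck^2W_d/N$. Hence
$$1=\rho_*\Big(1-\binom k2\frac1N+O\Big(\frac{k^4}{N^2}\Big)\Big)\Big(1+\frac2\theta\binom k2\frac1N+O\Big(\frac{k^4}{N^2}\Big)\Big).$$
Both assertions follow, since $2/\theta-1=v$.
\end{proof}

\subsection{Preliminary estimates}

From now on $N$ is large in terms of $m$. We set
$$L=\log N,\qquad T=L^7,\qquad \beta=\theta-1/L,\qquad r_1=\lfloor L^3\rfloor,\qquad X^*=\max_jX_j.$$
The letter $K$ stands for a factor $L^C$, which may change from line to line. A quantity is \emph{negligible} if it is $O(e^{-cL^6})$. It remains so after multiplication by $N^{Cr_1}$. By \eqref{eq:h} and $|h(z/m)|\leq h(\re z/m)$,
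\begin{equation}\label{eq:hbounds}
|h(z)|\leq CL,\qquad 1/L\leq\re\big(1/h(z)\big)\leq C\qquad\text{for }\re z\leq\beta.
\end{equation}

\begin{lemma}\label{lem:trunc}
If $1\leq r\leq r_1+1$ and $0\leq t_i\leq\theta-1/(2L)$, then
$$\E\big(e^{t_1X_1+\dots+t_rX_r};\,X^*\leq2T\big)\leq(CL)^r.$$
If $r\leq r_1$ and $t_i\leq\beta$, the part of this expectation coming from $\{X^*\geq T/m\}$ is negligible. The probability $\PP(X^*>T)$ is negligible.
\end{lemma}

\begin{proof}
For $0\leq y\leq2T$ we have $e^{y}\leq2\sum_{k\leq4T}y^k/k!$, by Markov's inequality for a Poisson variable. Only moments of degree at most $4Tr\leq K$ are thus involved, and Theorem \ref{thm} $(ii)$ bounds the expectation by $2^{r+1}\prod_ih(t_i)$. For the second claim, insert the factor $\sum_je^{(X_j-T/m)/(2L)}$, which is at least $1$ on the event considered, and apply the first claim. For the third, use $\PP(X^*>T)\leq NT^{-k}\E X_1^k$ with $k=\lfloor T/6\rfloor$.
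\end{proof}

Let $Z(z)=N^{-1}\sum_je^{zX_j}$ and $D(z)=Z(z)-h(z)$.

\begin{lemma}\label{lem:D}
If $\re z\leq0$ and $2\leq p\leq L^5$, then $\|D(z)\|_p\leq KN^{-1/4}\log(2+|z|)$.
\end{lemma}

\begin{proof}
As a function of $X$, $D(z)$ has jumps of size $O(1/N)$, and by \eqref{eq:h}
\begin{align*}
\mathcal LD(z)&=1-(m+1)Z(z)+mZ(z)Z(z/m)+O(1/N)\\
&=-\big(m+1-mZ(z/m)\big)D(z)+mh(z)D(z/m)+O(1/N).
\end{align*}
Since $|Z|\leq1$, the real part of $m+1-mZ(z/m)$ is at least $1$. Let $d(z)=\|D(z)\|_p$. Apply \eqref{eq:stat} to $|D(z)|^p$. Taylor's formula at order two and H\"older's inequality give
$$d(z)^p\leq d(z)^{p-1}\big(m|h(z)|\,d(z/m)+C/N\big)+\frac{Cp}N\big(d(z)+C/N\big)^{p-2}.$$
If $d(z)\geq\sqrt{p/N}$, the last power is at most $Cd(z)^{p-2}$. So in all cases
$$d(z)\leq m|h(z)|\,d(z/m)+C\sqrt{p/N}.$$
We iterate this $n$ times, where $n$ is the least integer with $m^n\geq N^{1/4}\max(1,|z|)$. By \eqref{eq:h} the products telescope: for $j\leq n$,
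$$\prod_{i<j}m|h(z/m^i)|=\frac{|m^j\theta-z|}{|\theta-z|}\leq1+\frac{m^j}{\max(1,|z|)}\leq CN^{1/4}.$$
The functions $Z$ and $h$ both have value $1$ and derivative $1$ at the origin. Hence $|D(z')|\leq|z'|^2(N^{-1}\sum_jX_j^2+C)$ for $\re z'\leq0$. As $\|X_1\|_{2p}\leq Cp$ by Theorem \ref{thm} $(ii)$, we get $d(z/m^n)\leq Cp^2N^{-1/2}$. Altogether $d(z)\leq CN^{-1/4}(p^2+n\sqrt p)$.
\end{proof}

The next lemma separates the atom at $0$ from the positive weights.

\begin{lemma}\label{lem:small}
There is a constant $C_0\geq3$ such that $\eta=N^{-C_0}$ satisfies $\PP(0<X_1\leq\eta)\leq CN^{-4}$.
\end{lemma}

\begin{proof}
Let $y(t)=\PP(0<X_1\leq t)$. By \eqref{eq:stat} and exchangeability,
\begin{align*}
(m+1)y(t)&=m\,\PP(0<X_1+X_2/m\leq t)\\
&\leq m\,\PP(0<X_1\leq t,\,X_2\leq mt)+m\,\PP(0<X_1\leq mt,\,X_2=0).
\end{align*}
Choose constants $a,t_0>0$ with $e^{at_0}h(-a)<1.1/m$. Given $X_1$ and the multiset of all weights, the probability that $X_2\leq t_0$ is at most $\frac N{N-1}e^{at_0}Z(-a)$. By Lemma \ref{lem:D} with $p=20$, this is at most $1.2/m$ outside an event of probability $N^{-4}$. For $mt\leq t_0$ we deduce $(m-0.2)y(t)\leq1.2\,y(mt)+CN^{-4}$, hence $y(t)\leq\frac23y(mt)+CN^{-4}$. The claim follows by iteration.
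\end{proof}

We also need a bound on sampling without replacement. If $f_1,\dots,f_b$ are complex functions on $\{1,\dots,n\}$ bounded by $H$, then
\begin{equation}\label{eq:sampling}
\Big|\sum_{j_1,\dots,j_b\text{ distinct}}\ \prod_{i=1}^bf_i(j_i)\Big|\leq\prod_{i=1}^b\Big(\Big|\sum_jf_i(j)\Big|+bH\sqrt n\Big).
\end{equation}
Indeed, the sum on the left equals $\sum_\sigma\operatorname{sgn}(\sigma)\prod_\gamma\sum_j\prod_{i\in\gamma}f_i(j)$, where $\sigma$ runs over the permutations of $\{1,\dots,b\}$ and $\gamma$ over the cycles of $\sigma$. A cycle of length $a\geq2$ contributes at most $nH^a\leq(H\sqrt n)^a$, and at most $b^s$ permutations move exactly the points of a given set of size $s$.

\subsection{Centred transforms}

Write $\tE Y=\E(Y;X^*\leq T)$ and $\phi_z(y)=e^{zy}-h(z)$. The main objects of the proof are
$$\Phi_r(z_1,\dots,z_r)=\tE\prod_{i=1}^r\phi_{z_i}(X_i),\qquad\Phi_0=\PP(X^*\leq T).$$
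By Lemma \ref{lem:trunc}, $|\Phi_r|\leq K^r$ when $1\leq r\leq r_1$ and all $\re z_i\leq\beta$. We shall improve this bound on $\Omega^r$, where
$$\Omega=\{z\in\mathbb C:\ \re z\leq\beta,\ |z|\leq e^T\}.$$
This set is convex and contains $0$. Call $z$ \emph{light} if $\re z\leq\theta/2$. For $z\in\Omega$, the point $z/m$ is always light. Put $\langle z\rangle=\min(1,4|z|)$.

We shall repeatedly use the following consequence of the Schwarz lemma on the disc $|z_i|\leq1/4$, whose points are all light. Suppose that a function is holomorphic in $z_i$, vanishes at $z_i=0$, and satisfies on $\Omega$ a bound which depends on $z_i$ only through whether $z_i$ is light. Then the bound may be multiplied by $\langle z_i\rangle$. This applies to $\Phi_r$ because $\phi_0=0$.

\begin{lemma}\label{lem:apriori}
Let $1\leq r\leq r_1$. If $z\in\Omega^r$ has $b$ light coordinates, then $|\Phi_r(z)|\leq K^rN^{-b/12}\prod_i\langle z_i\rangle$.
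\end{lemma}

\begin{proof}
Suppose first that $\re z_i\leq0$ for $i\leq b$ and $\re z_i\leq\beta$ for $i>b$, with no restriction on the moduli. Condition on $X_{b+1},\dots,X_r$ and on the multiset of all weights. Then $X_1,\dots,X_b$ are sampled without replacement from the remaining values. By \eqref{eq:sampling} with $H=2$, the conditional expectation of $\prod_{i\leq b}\phi_{z_i}(X_i)$ has modulus at most $2\prod_{i\leq b}(|D(z_i)|+4r/\sqrt N)$. Apply H\"older's inequality, with exponent $b(2L+1)$ for each of these factors and $1+1/(2L)$ for $\prod_{i>b}\phi_{z_i}(X_i)$. Lemmas \ref{lem:trunc} and \ref{lem:D} give
\begin{equation}\label{eq:imag}
|\Phi_r(z)|\leq K^r\prod_{i\leq b}N^{-1/4}\log(2+|z_i|).
\end{equation}
Now let $z\in\Omega^r$. Define $z(\zeta)$ by replacing each light coordinate having positive real part by $\zeta\re z_i+\mathrm i\operatorname{Im}z_i$. The function $(1+\zeta)^{-r}\Phi_r(z(\zeta))$ is holomorphic and bounded by $K^r$ on the strip $0\leq\re\zeta\leq3/2$. By \eqref{eq:imag} it is bounded by $K^rN^{-b/4}$ on $\re\zeta=0$. The three lines theorem at $\zeta=1$ gives $|\Phi_r(z)|\leq K^rN^{-b/12}$, and the Schwarz lemma gives the remaining factors.
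\end{proof}

The linear part of the equations for $\Phi_r$ will be the operator
$$\A f(z)=\sum_{i=1}^r\Big(m\,h(z_i)f(z_1,\dots,z_i/m,\dots,z_r)-\frac{f(z)}{h(z_i)}\Big).$$
We construct norms adapted to it. Let $a(z)=m|h(z)|/\re(1/h(z))$. Let $n(z)$ be the least $n\geq0$ with $|z|/m^n\leq e^{-T}$, so that $n(z)\leq3T$ on $\Omega$. Set
$$w(z)=\Big(1+\frac1T\Big)^{n(z)}\ \sup_{n\geq0}\ \langle z/m^n\rangle\prod_{j<n}a(z/m^j).$$
We have $a\leq K$ on $\Omega$ and $a\leq C$ at light points. Moreover $a(z)\leq m(1+C|z|)$ for $|z|\leq1/4$, and $a(z)\leq1$ for $|z|\geq C$ because $h(z)\to1/m$ at infinity. Along a sequence $z/m^j$, only the first term can fail to be light, and a bounded number of terms have modulus between $1/4$ and $C$. Hence
$$\langle z\rangle\leq w(z)\leq K\langle z\rangle\qquad(z\in\Omega).$$
Let $w^*=w$ at light points and $w^*=N^{1/20}w$ elsewhere. By construction, both $w$ and $w^*$ satisfy
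\begin{equation}\label{eq:super}
m|h(z)|\,w(z/m)\leq\Big(1-\frac{\one_{\{|z|>e^{-T}\}}}{T+1}\Big)\re\big(1/h(z)\big)\,w(z).
\end{equation}
Let $\|f\|$ be the supremum of $|f(z)|/\prod_iw(z_i)$ over $(\Omega\setminus\{0\})^r$. Let $\|f\|_0$ be the same supremum restricted to the polydisc $\max_i|z_i|\leq e^{-T}$. Define $\|f\|^*$ in the same way as $\|f\|$, with $w^*$.

\begin{lemma}\label{lem:max}
If $1\leq r\leq r_1$ and $\|f\|<\infty$, then $\|f\|\leq\max(\|f\|_0,K\|\A f\|)$. The same holds with $\|\cdot\|^*$ in place of $\|\cdot\|$.
\end{lemma}

\begin{proof}
Take $z$ outside the polydisc and let $G=\sum_i\re(1/h(z_i))\leq Cr$. By \eqref{eq:hbounds} and \eqref{eq:super},
$$G\,\frac{|f(z)|}{\prod_iw(z_i)}\leq\|\A f\|+\Big(G-\frac1{L(T+1)}\Big)\|f\|.$$
If $\|f\|>L(T+1)\|\A f\|$, the ratio $|f|/\prod_i w(z_i)$ therefore stays bounded away from $\|f\|$ outside the polydisc, and so $\|f\|=\|f\|_0$. The proof for $w^*$ is identical.
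\end{proof}

\begin{proposition}\label{prop:decay}
Let $r_0=\lfloor r_1/50\rfloor$. For $1\leq r\leq r_0$ we have $|\Phi_r|\leq(KN^{-2/5})^r$ on $\Omega^r$.
\end{proposition}

\begin{proof}
\emph{The equations.} Let $1\leq r<r_1$, $z\in\Omega^r$ and $f(x)=\prod_{i\leq r}\phi_{z_i}(x_i)$. Since $X^\omega$ has the law of $X$,
$$\varepsilon(z):=\tE\,\mathcal Lf(X)=N\,\E\Big[\big(\one_{\{X^*\leq T\}}-\one_{\{(X^\omega)^*\leq T\}}\big)f(X^\omega)\Big].$$
A birth multiplies the largest coordinate by a factor between $1/m$ and $2$. If the two indicators differ, then $T/m\leq(X^\omega)^*\leq2T$. So $\varepsilon(z)$ is negligible by Lemma \ref{lem:trunc}.

Sort the births according to the set $S$ of sites of $\{1,\dots,r\}$ that they involve, as child or as parent. Let $I_S(z)$ be the corresponding part of $\tE\,\mathcal Lf(X)$. If $S=\{i\}$, site $i$ is the child at rate $\alpha=(N-r)_m/(N-1)_m=1+O(r/N)$ and a parent at rate $m\alpha$. By \eqref{eq:h}, for any $y,y'$,
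$$1-e^{z_iy}+me^{z_iy}(e^{z_iy'/m}-1)=-\frac{\phi_{z_i}(y)}{h(z_i)}+mh(z_i)\phi_{z_i/m}(y')+m\phi_{z_i}(y)\phi_{z_i/m}(y').$$
Exchangeability then gives
\begin{equation}\label{eq:hier}
\alpha\,\A\Phi_r(z)+\alpha m\sum_{i=1}^r\Phi_{r+1}(z,z_i/m)+\sum_{|S|\geq2}I_S(z)=\varepsilon(z).
\end{equation}

Let $|S|=s$ with $2\leq s\leq m+1$. The corresponding births have total rate $O(N^{1-s})$, and they leave unchanged the factors of $f$ indexed outside $S$. The product $\prod_{i\in S}\phi_{z_i}(x_i^\omega)$ expands into $O(1)$ terms of the form
$$O(K)\,e^{\zeta x_\kappa}\prod_{i\in S'}e^{z_ix_i},\qquad S'\subset S\setminus\{\kappa\},\qquad\zeta=\frac1m\sum_{i\in S'}z_i.$$
Here $\zeta\in\Omega$, since $|S'|\leq m$. Write each exponential $e^{z'y}$ as $\phi_{z'}(y)+h(z')$. We find that $I_S$ is a linear combination of $O(1)$ values of $\Phi_{r-s+j}$, $0\leq j\leq s+1$, with coefficients $O(KN^{1-s})$. The arguments are $(z_i)_{i\notin S}$ and $j$ further points of $\Omega$. With $\delta_r=\|\Phi_r\|^*$ and $\delta_0=\Phi_0$, this yields
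$$|I_S(z)|\leq KN^{1-s}\prod_{i\notin S}w^*(z_i)\sum_{j=0}^{s+1}N^{j/20}\delta_{r-s+j}.$$
The function $I_S$ vanishes when $z_i=0$ for some $i\in S$. The Schwarz lemma therefore lets us multiply the right side by $\prod_{i\in S}\langle z_i\rangle$. In the same way, $\|\varepsilon\|^*$ is negligible.

\emph{The polydisc.} For $|z|\leq e^{-T}$ and $0\leq y\leq T$ we have $\phi_z(y)=z(y-1+O(T^2e^{-T}))$. So on the polydisc
\begin{equation}\label{eq:tiny}
\Phi_r(z)=z_1\cdots z_r\Big(\tE\prod_{i\leq r}(X_i-1)+\text{negligible}\Big).
\end{equation}
Since $\sum_j(X_j-1)=0$, inequality \eqref{eq:sampling} with $H=T$ bounds this expectation by $2(rT/\sqrt N)^r$. Thus $\|\Phi_r\|_0\leq(KN^{-1/2})^r$.

\emph{The recursion.} There are at most $K$ sets $S$ in \eqref{eq:hier}, and $w^*(z_i/m)\leq K$. Lemma \ref{lem:max} gives, for $1\leq r<r_1$,
\begin{equation}\label{eq:rec}
\delta_r\leq(KN^{-1/2})^r+K\delta_{r+1}+K\sum_{s=2}^{\min(r,m+1)}\ \sum_{j=0}^{s+1}N^{1-s+j/20}\,\delta_{r-s+j}.
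\end{equation}
Set $b_r=N^{-9r/20}+N^{-r_1/50}N^{-r/40}$. We have $\delta_0\leq b_0$, and $\delta_{r_1}\leq(KN^{-1/20})^{r_1}\leq b_{r_1}$ by Lemma \ref{lem:apriori}. Furthermore
$$b_{r+1}\leq N^{-1/40}b_r,\qquad N^{1-s+j/20}\,b_{r-s+j}\leq N^{-1/10}b_r\quad(s\geq2,\ 0\leq j\leq s+1),$$
as one checks separately on the two geometric sequences forming $b_r$. Let $\Delta=\max_{0\leq r\leq r_1}\delta_r/b_r$, which is finite by Lemma \ref{lem:apriori}. If the maximum is attained at some $0<r<r_1$, then \eqref{eq:rec} gives $\Delta\leq KN^{-1/40}(1+\Delta)$. So $\Delta\leq1$ in all cases. For $r\leq r_0$ it follows that $\delta_r\leq2N^{-9r/20}$. We conclude using $w^*\leq KN^{1/20}$.
\end{proof}

The terms with $r\geq3$ are thus smaller than $1/N$. Those with $r=1,2$ are described by two functions that do not depend on $N$, and are constructed in Appendix \ref{app}. Put
$$\Sigma(z,z')=zz'\,\hat g(z)\hat g(z')\,\frac{z+z'}{m-1-z-z'}.$$

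\begin{proposition}\label{prop:Gamma}
There are real functions $\Gamma_1$ on $\R_+$ and $\Gamma_2$ on $\R_+^2$ such that
\begin{gather}
|\Gamma_1(x)|\leq C(1+x)^2e^{-\theta x},\qquad|\Gamma_2(x,y)|\leq C(1+x)(1+y)e^{-\theta(x+y)},\label{eq:Gbound}\\
\Gamma_1(x)\sim-\tfrac12\theta^2x^2e^{-\theta x}\qquad(x\to\infty),\label{eq:Gasym}
\end{gather}
with $\hat\Gamma_1(0)=0$ and $\hat\Gamma_2(0,0)=-v$. The functions $\gamma_1(z)=z\hat\Gamma_1(z)$ and $\gamma_2(z,z')=zz'\hat\Gamma_2(z,z')$ satisfy
$$\A\gamma_2=-\Sigma,\qquad\A\gamma_1(z)=-m\gamma_2(z,z/m).$$
Moreover $|\gamma_1(z)|\leq K\langle z\rangle$ and $|\gamma_2(z,z')|\leq K\langle z\rangle\langle z'\rangle$ when the real parts are at most $\beta$.
\end{proposition}

\begin{proposition}\label{prop:first}
For $r=1,2$ we have $|\Phi_r-\gamma_r/N|\leq KN^{-6/5}$ on $\Omega^r$.
\end{proposition}

\begin{proof}
Take $r=2$ in \eqref{eq:hier}. Since $\E\phi_z(R)=0$, the coefficient of $\Phi_0$ in $I_{\{1,2\}}(z,z')$ is obtained by replacing the weights by independent copies of $R$. Births in which one of the two sites is the child contribute
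$$\frac m{N-1}\Big[(1-h(z))h(z')\big(h(\tfrac{z'}m)-1\big)+(1-h(z'))h(z)\big(h(\tfrac zm)-1\big)\Big]=-\frac{2zz'\hat g(z)\hat g(z')}{N-1}.$$
Births in which both are parents contribute
$$\frac{m(m-1)}{N-1}h(z)h(z')\Big[h(\tfrac{z+z'}m)-h(\tfrac zm)-h(\tfrac{z'}m)+1\Big]=\frac{2zz'\hat g(z)\hat g(z')+\Sigma(z,z')}{N-1}.$$
By Proposition \ref{prop:decay}, the other terms of $I_{\{1,2\}}$ are $O(KN^{-7/5})$, and $\Phi_3=O(KN^{-6/5})$. Since $\Sigma=O(K)$ on $\Omega^2$, we get $\A(\Phi_2-\gamma_2/N)=O(KN^{-6/5})$. The same bound holds for the norm $\|\cdot\|$, by the Schwarz lemma. Theorem \ref{thm} $(ii)$ gives $\E(X_1-1)(X_2-1)=-v/N+O(N^{-2})$. Hence $\|\Phi_2-\gamma_2/N\|_0\leq CN^{-2}$ by \eqref{eq:tiny}, and Lemma \ref{lem:max} proves the case $r=2$.

For $r=1$, Equation \eqref{eq:hier} reads $\A\Phi_1(z)=-m\Phi_2(z,z/m)+\varepsilon(z)$. So $\|\A(\Phi_1-\gamma_1/N)\|\leq KN^{-6/5}$. Since $\tE(X_1-1)=0$ and $\hat\Gamma_1(0)=0$, the quantity $\|\Phi_1-\gamma_1/N\|_0$ is negligible. We apply Lemma \ref{lem:max} again.
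\end{proof}

\subsection{Joint distribution function}

Fix a smooth nondecreasing function $\chi$ equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$. With $\eta$ as in Lemma \ref{lem:small}, let $u_x(y)=\chi((y-x)/\eta)$. Given $l\leq N$ and $x_1,\dots,x_l\geq0$, write
$$u_i=u_{x_i},\qquad p_i=\E u_i(R),\qquad\Lambda=\sum_ip_i,\qquad\Pi=\prod_i(1-p_i).$$
Note that $ce^{-\theta x_i}\leq p_i\leq\theta e^{-\theta x_i}$. In particular $1-p_i\geq1/m$.

\begin{proposition}\label{prop:exp}
If $\Lambda\leq3L$, then
$$\E\prod_{i=1}^l\big(1-u_i(X_i)\big)=\Pi\bigg[1-\frac1N\sum_i\frac{\int u_i'\,\Gamma_1}{1-p_i}+\frac1N\sum_{i<j}\frac{\iint(u_i'\otimes u_j')\,\Gamma_2}{(1-p_i)(1-p_j)}\bigg]+O(KN^{-6/5}).$$
\end{proposition}

\begin{proof}
We may replace $\E$ by $\tE$. Let $Y_i=(u_i(X_i)-p_i)/(1-p_i)$ and $Y_S=\prod_{i\in S}Y_i$. Expand $\prod_i(1-Y_i)$, and group the sets with at least $r_0$ elements according to their $r_0$ smallest elements:
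$$\prod_i(1-u_i(X_i))=\Pi\sum_{|S|<r_0}(-1)^{|S|}Y_S+(-1)^{r_0}\sum_{|S|=r_0}Y_S\ \Pi\prod_{j>\max S}(1-Y_j).$$
The factor $\Pi\prod_{j>\max S}(1-Y_j)$ lies in $[0,1]$. Distinguishing $x_i\leq4L$ from $x_i>4L$, we see that
\begin{equation}\label{eq:sumx}
\sum_ie^{-\beta x_i}\leq C\Lambda+1\leq CL.
\end{equation}
Also $|Y_i|\leq Ce^{-\beta x_i}e^{\beta X_i}$. By Lemma \ref{lem:trunc}, the last sum in the expansion contributes at most $(CL^2)^{r_0}/r_0!\leq(C/L)^{r_0}\leq N^{-2}$.

For the other terms we use Fourier inversion on the line $z=\beta+\mathrm i\xi$:
$$u_x(y)=\frac1{2\pi}\int_\R U_x(z)e^{zy}\,d\xi,\qquad U_x(z)=\frac{e^{-zx}}z\int_0^1\chi'(t)e^{-z\eta t}\,dt.$$
We have $|U_x(z)|\leq Ce^{-\beta x}/(|z|(1+\eta|z|))$. Thus $\int|U_x|\,d\xi\leq CLe^{-\beta x}$, and the part of this integral outside $\Omega$ is $e^{-\beta x}$ times a negligible quantity. If $|S|=r\geq1$, then
$$\tE\prod_{i\in S}\big(u_i(X_i)-p_i\big)=(2\pi)^{-r}\int_{\R^S}\Phi_r(z)\prod_{i\in S}U_{x_i}(z_i)\,d\xi.$$
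We use Proposition \ref{prop:decay} on $\Omega^r$, and the bound $|\Phi_r|\leq K^r$ outside. This gives
$$|\tE Y_S|\leq(KN^{-2/5})^r\prod_{i\in S}e^{-\beta x_i}.$$
By \eqref{eq:sumx}, the sets with $3\leq|S|<r_0$ contribute $O(KN^{-6/5})$ in total. For $|S|=1,2$, Proposition \ref{prop:first} allows us to replace $\Phi_r$ by $\gamma_r/N$, with the same total error. Finally $(2\pi)^{-1}\int U_x(z)z\hat\Gamma_1(z)\,d\xi=\int u_x'\Gamma_1$, and similarly for $\Gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} $(i)$]
For each $N$ and $l$ the supremum belongs to $(0,1]$, because $X_1\leq N$ and $F(N)<1$. We may therefore assume that $N$ is large.

\emph{Upper bound.} Distinguishing $x_i\leq4\log(l+1)$ from larger values, we get
$$\sum_i(1+x_i)^je^{-\theta x_i}\leq C(1+\Lambda)\log^j(l+1)\qquad(j=1,2).$$
As $\Pi\leq e^{-\Lambda}$, Proposition \ref{prop:exp} and \eqref{eq:Gbound} show that for $\Lambda\leq3L$,
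\begin{equation}\label{eq:smooth}
\Big|\E\prod_i(1-u_i(X_i))-\Pi\Big|\leq C\,\frac{\log^2(l+1)}N.
\end{equation}
If $\Lambda>3L$, remove indices until $2L\leq\Lambda\leq3L$. This increases both terms on the left of \eqref{eq:smooth}, and after the removal they are at most $N^{-2}+C\log^2(l+1)/N$. So \eqref{eq:smooth} holds for every $\Lambda$.

For $x,y\geq0$ and $x^-=\max(x-\eta,0)$,
$$1-u_{x^-}(y)-\one_{\{0<y\leq\eta\}}\ \leq\ \one_{\{y\leq x\}}\ \leq\ 1-u_x(y).$$
By Lemma \ref{lem:small}, some weight falls in $(0,\eta]$ with probability $O(N^{-3})$. For either of the threshold vectors $(x_i)$ and $(x_i^-)$, the product $\Pi$ is within $N\eta\leq N^{-2}$ of $\prod_iF(x_i)$. Applying \eqref{eq:smooth} to both vectors proves the upper bound.

\emph{Lower bound.} Let $a\leq1/4$ be a small constant. Take all thresholds equal to the solution $x$ of $l\theta e^{-\theta x}=a$. Then $x\geq\log(l+1)$ and $\Pi\geq1/2$, and $x$ is as large as we wish if $a$ is small. By \eqref{eq:Gasym}, the one-point term in Proposition \ref{prop:exp} is at least $cax^2/N$. By \eqref{eq:Gbound}, the two-point term has modulus at most $Ca^2x^2/N$. Fix $a$ small enough for the first to exceed twice the second. Since $1-u_x(y)\leq\one_{\{y\leq x+\eta\}}$ and $\Pi\geq F(x+\eta)^l-N\eta$, we obtain for large $N$
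\begin{equation}\label{eq:lower}
\PP\Big(\max_{i\leq l}X_i\leq x+\eta\Big)-F(x+\eta)^l\geq c\,\frac{\log^2(l+1)}N.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
For $x\geq0$ and $t=\theta x-\log(\theta N)$ we have $F(x)^N=(1-e^{-t}/N)^N=e^{-e^{-t}}+O(1/N)$, uniformly in $x$. For $x<0$ the probability is zero and $e^{-e^{-t}}\leq e^{-\theta N}$. For large $N$ the two bounds follow from Theorem \ref{thm} $(i)$ and \eqref{eq:lower} with $l=N$. For the other values of $N$ the supremum is positive, since $X^*\leq N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:emp}]
Theorem \ref{thm} $(i)$ with $l=1,2$ gives $\E F_N(x)=F(x)+O(1/N)$ and $\E F_N(x)^2=F(x)^2+O(1/N)$, which is the first claim. We have $X_{(j)}\leq x$ if and only if $NF_N(x)\geq j$, and $F'>0$ at the point $x_u=\theta^{-1}\log\frac\theta{1-u}>0$ where $F=u$. Tightness follows from Chebyshev's inequality at $x=x_u\pm t/\sqrt N$, with $t$ large.
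\end{proof}

\appendix

\section{The one-point and two-point corrections}\label{app}

In this appendix we prove Proposition \ref{prop:Gamma}. Define
$$\mathcal Bf(z)=\sum_i\Big(f(z_1,\dots,z_i/m,\dots,z_r)-\frac{f(z)}{h(z_i)}\Big).$$
The identity $h(z)\hat g(z/m)=\hat g(z)$, which is also the basis of the exponential autoregressive model of \cite{GL}, gives
\begin{equation}\label{eq:conj}
\A\Big(f\prod_iz_i\hat g(z_i)\Big)=(\mathcal Bf)\prod_iz_i\hat g(z_i).
\end{equation}
Consider the Markov process on $\R_+$ which is divided by $m$ at rate $1$, and increases by an independent copy of $R/m$ at rate $m$. Let $Q_u^x$ be its law at time $u$ when it starts from $x$. By \eqref{eq:h}, $\partial_u\hat Q_u^x=\mathcal B\hat Q_u^x$ and $\mathcal B\hat g=0$. In particular $g$ is invariant. For signed measures we write $\|\mu\|_s=\int e^{sx}|\mu|(dx)$ on $\R_+$ and $\|\mu\|_{s,t}=\int e^{sx+ty}|\mu|(dx,dy)$ on $\R_+^2$. Throughout, $s,t\in[\theta/2,\theta)$, $\sigma=\theta-s$ and $\tau=\theta-t$.

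\medskip\noindent\emph{Estimates on the process.} We use Harris' theorem in the form given in \cite{HM}. Suppose that a Markov kernel $Q$ satisfies $QW\leq aW+b$ with $W\geq0$ and $a<1$, and that on each sublevel set of $W$ the measures $Q(x,\cdot)$ dominate a common nonzero measure. Then $Q$ has a unique invariant law $\pi$, and $\int(1+W)\,d|Q^n(x,\cdot)-\pi|\leq Ce^{-cn}(1+W(x))$.

Take for $Q$ the kernel at time $1$, and $W(x)=e^{\theta x/2}$. The generator maps $W$ to $W^{1/m}-W/h(\theta/2)\leq-cW+C$, which gives the first hypothesis. For the second, consider the event that the only jump before time $1$ is a positive increase, whose size is exponentially distributed. Hence
\begin{equation}\label{eq:harris}
\|Q_u^x-g\|_{\theta/2}\leq Ce^{-cu}e^{\theta x/2}\qquad(u,x\geq0).
\end{equation}
Let $P_u$ be $e^{-u}$ times the law of the sum of the increases during a time $u$. Then $\|P_u\|_s=e^{-u/h(s)}\leq e^{-\sigma u}$. Decomposing according to the last division gives
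$$Q_u^x=\delta_x*P_u+\int_0^u(Q_{u-u'}^x)_{/m}*P_{u'}\,du',$$
where $\mu_{/m}$ is the image of $\mu$ under $y\mapsto y/m$. Since $\|\mu_{/m}\|_s\leq\|\mu\|_{\theta/2}$, we deduce from \eqref{eq:harris} that
\begin{equation}\label{eq:Q}
\|Q_u^x-Q_u^0\|_s\leq Ce^{sx}e^{-c\sigma u},\qquad\|Q_u^x\|_s\leq Ce^{sx}\min(1+u,1/\sigma).
\end{equation}

\medskip\noindent\emph{Two points.} Let $\xi$ be exponential with parameter $m-1$, and set
\begin{equation}\label{eq:mu2}
\mu_2=-v\,g\otimes g+\int_0^\infty\E\big(Q_u^\xi\otimes Q_u^\xi-Q_u^0\otimes Q_u^0\big)\,du.
\end{equation}
As $m-1\geq2\theta$, we have $\E e^{s\xi}\leq2$ and $\E e^{(s+t)\xi}\leq C/(\sigma+\tau)$. Write $Q_u^\xi=Q_u^0+(Q_u^\xi-Q_u^0)$ in both factors. By \eqref{eq:Q}, the integrand has norm at most
$$C\Big(\frac{e^{-c\sigma u}}\tau+\frac{e^{-c\tau u}}\sigma+\frac{e^{-c(\sigma+\tau)u}}{\sigma+\tau}\Big).$$
Therefore $\|\mu_2\|_{s,t}\leq C/(\sigma\tau)$. The total mass of $\mu_2$ is $-v$. Integrating $\partial_u\hat Q_u^x=\mathcal B\hat Q_u^x$ over $u$ gives
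\begin{equation}\label{eq:Bmu2}
\mathcal B\hat\mu_2(z,z')=1-\E e^{(z+z')\xi}=-\frac{z+z'}{m-1-z-z'}.
\end{equation}
Define $\Gamma_2=(g\otimes g)*\mu_2$. By \eqref{eq:conj}, $\A\gamma_2=-\Sigma$.

\medskip\noindent\emph{One point.} Since $z\hat g(z/m)=(m-1)(\hat g(z/m)-1)$, the function
$$\hat\nu(z)=z\,\hat g(z/m)\,\hat\mu_2(z,z/m)$$
is the transform of a signed measure $\nu$ of total mass zero, and $\|\nu\|_s\leq C\|\mu_2\|_{s,\theta/2}\leq C/\sigma$. Set
$$\mu_1=\int_0^\infty\!\!\int(Q_u^x-Q_u^0)\,\nu(dx)\,du,\qquad\Gamma_1=g*\mu_1.$$
Then $\mu_1$ has mass zero, $\|\mu_1\|_s\leq C/\sigma^2$ by \eqref{eq:Q}, and $\mathcal B\hat\mu_1=-\hat\nu$. By \eqref{eq:conj}, $\A\gamma_1(z)=-z\hat g(z)\hat\nu(z)=-m\gamma_2(z,z/m)$.

\medskip\noindent\emph{Bounds.} For any signed measure $\mu$ on $\R_+$ we have $|g*\mu(x)|\leq e^{-sx}\|\mu\|_s$, and similarly in two variables. Taking $\sigma=\theta/(2+x)$ and $\tau=\theta/(2+y)$ proves \eqref{eq:Gbound}. The bounds on $\gamma_1$ and $\gamma_2$ follow by taking $s=t=\beta$, since $|z\hat g(z)|\leq K\langle z\rangle$ for $\re z\leq\beta$.

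\medskip\noindent\emph{Asymptotics of $\Gamma_1$.} Let $j(s)=\hat\mu_2(s,0)/\hat g(s)$. Equation \eqref{eq:Bmu2} with $z'=0$ becomes $j(s)=j(s/m)+s/(m-1)$, and $j(0)=-v$. Hence $j(s)=-v+ms/(m-1)^2$, which tends to $-1/\theta$ as $s\uparrow\theta$. Next, by \eqref{eq:mu2},
\begin{multline*}
\hat\mu_2(s,s/m)-\hat g(s/m)\hat\mu_2(s,0)\\
=\int_0^\infty\E\Big[\hat Q_u^\xi(s)\big(\hat Q_u^\xi-\hat g\big)(s/m)-\hat Q_u^0(s)\big(\hat Q_u^0-\hat g\big)(s/m)\Big]du.
\end{multline*}
By \eqref{eq:harris} and \eqref{eq:Q}, this is bounded by $C\,\E e^{3\theta\xi/2}\int_0^\infty(1+u)e^{-cu}du<\infty$, uniformly in $s$. Since $\hat g(\theta/m)=1/\theta$, we obtain $\hat\nu(s)\sim-\hat g(s)/\theta^2$ as $s\uparrow\theta$.

The equation $\mathcal B\hat\mu_1=-\hat\nu$ reads $\hat\mu_1(z)=h(z)(\hat\mu_1(z/m)+\hat\nu(z))$, and $h=1/m+\theta\hat g$. Therefore
$$\Gamma_1=\frac1mV+\theta\,g*V,\qquad\text{where}\quad V=g*\big((\mu_1)_{/m}+\nu\big).$$
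As above, $|V(x)|\leq C(1+x)e^{-\theta x}$, and $\hat V(s)\sim-\hat g(s)^2/\theta^2=-\sigma^{-2}$. Karamata's Tauberian theorem \cite[Section XIII.5]{Feller} states that if $f\geq0$ and $\int_0^\infty e^{-\sigma y}f(y)\,dy\sim a\sigma^{-2}$ as $\sigma\downarrow0$, with $a>0$, then $\int_0^xf\sim ax^2/2$ as $x\to\infty$. Applying it to $f(y)=e^{\theta y}V(y)+C(1+y)$, with $C$ large, gives $\int_0^xe^{\theta y}V(y)\,dy\sim-x^2/2$. Consequently
$$\Gamma_1(x)=\theta^2e^{-\theta x}\int_0^xe^{\theta y}V(y)\,dy+O\big((1+x)e^{-\theta x}\big)\sim-\tfrac12\theta^2x^2e^{-\theta x},$$
which is \eqref{eq:Gasym}. \qed

\end{document}
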